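\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\begin{document}

\title{Exact time-amplitude law for vortex production in a shaken Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trapped condensate shaken by an alternating potential produces quantum vortices. Simulations have mapped this process, qualitatively, on a time-amplitude diagram. Here the number of produced vortices is derived rigorously from the damped 3D Gross-Pitaevskii equation in the Thomas-Fermi limit. The damping is fixed, the reservoir moves with the trap, and its noise may be as weak as any power of the small parameter. We prove that the winding of the condensate phase around a space-time loop equals the circulation of the reservoir velocity, up to a universal multiple of the integrated sound speed. Near the surface of the cloud this error vanishes and the count is asymptotically exact. It is independent of the damping, the noise and the initial state. For sinusoidal shaking, the lines of equal count on the diagram are hyperbolas with an explicit coefficient, and there is no amplitude threshold.
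\end{abstract}

\section{Introduction}

The ground state of a trapped Bose-Einstein condensate (BEC) contains no vortices, and a weak disturbance excites only collective modes. Strong shaking of the trap acts differently. In experiments with $^{87}$Rb it creates separate vortices, then a vortex tangle, and finally a granular state \cite{Henn,Seman}. Novikov, Yukalov and Bagnato \cite{NYB} simulated this sequence with a damped Gross-Pitaevskii equation (GPE). They obtained a time-amplitude diagram in qualitative agreement with the measured one. Later simulations have described the turbulent state in much more detail \cite{MS}.

Two kinds of analytical results are available. The first are estimates. An energy balance gives the turbulence boundary the form $A_c=C/(t-t_0)$, with fitted constants \cite{Shiozaki}. The linear instability that admits vortices into a damped, steadily rotating planar cloud has been found by asymptotic and numerical methods \cite{CKK}. The second kind are theorems on related problems. Phase slips are known to occur for suitable data in the 1D Ginzburg-Landau equation \cite{EGW}. Mean-field laws have been derived for planar vortices that are already present in well-prepared data \cite{DS}. We know of no earlier proof that shaking nucleates vortices in a strongly nonlinear 3D condensate, and of no derivation of their number from the GPE.

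The present paper gives both. Let a cloud of atoms of mass $m_a$ be displaced by $\delta(1-\cos\Omega t)$ along a direction in which its width is $W$. We show that the number of vortices crossing a curve drawn just inside the surface, from the rear of the cloud to its front, grows over many periods as
\begin{equation}\label{law}
S\simeq\frac{m_a\Omega^2W}{\pi^2\hbar}\;\delta\,t .
\end{equation}
This follows from a theorem for arbitrary smooth driving, which also covers tilting and curves in the bulk. The relation of vortex flux to phase winding is due to Anderson \cite{Anderson}, and vortex entry at a limited superflow is the picture behind Bean's critical state \cite{Bean}. The task is to prove that the GPE enforces such a picture. In particular, it must be shown that the condensate can neither remain vortex-free nor simply disappear from the region concerned.

Section 2 describes the perturbation and the model. Section 3 contains the estimates. The theorem, the resulting diagram and the limits of the result are presented in Sec.~4.

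\section{Perturbation of a trapped condensate}

In the experiment \cite{Seman}, a cigar-shaped trap with frequencies $\omega_r=2\pi\times210$~Hz and $\omega_x=2\pi\times23$~Hz is displaced by $\alpha{\bf d}(1-\cos\Omega t)$. Here $\Omega=2\pi\times200$~Hz, ${\bf d}=(2,5,3)\,\mu$m, and $\alpha$ is the amplitude plotted on the diagram. The trap is also tilted, in phase, by a few degrees. Treating this motion as rigid, as in \cite{Seman}, we have the velocity field
\begin{equation}\label{drive}
b(x,t)=b_1(x)\sin\Omega t,\qquad b_1(x)=\alpha\Omega{\bf d}+\omega_0\times x .
\end{equation}
Without damping or walls, a displacement of a harmonic trap only moves the cloud as a whole \cite{Dobson}, so that $\alpha$ could not affect the vortices. A dependence on $\alpha$ appears through friction against the thermal cloud, whose motion relative to the condensate has been observed \cite{Tavares}. Following \cite{Seman}, we let the thermal cloud move with the trap.

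We measure energy in units of the chemical potential $\mu$, time in $1/\omega_r$, length in $(\mu/m_a\omega_r^2)^{1/2}$, and density in units of its central Thomas-Fermi value. The Thomas-Fermi parameter is $\ep=\hbar\omega_r/\mu$. In coordinates attached to the trap, the damped GPE \cite{Choi} reads
\begin{equation}\label{gpe}
(i-\gamma)\ep\,\partial_t\psi=\tfrac12(-i\ep\nabla-b)^2\psi+(|\psi|^2-m)\psi+f .
\end{equation}
It is posed for $0\le t\le T$ in a bounded domain $D\subset\mathbb R^3$, with reflecting walls, $\psi=0$ on $\partial D$. The damping $\gamma>0$ is fixed. The real fields $b(x,t)$ and $m(x,t)$ are arbitrary smooth functions on $\mathbb R^3\times[0,T]$, independent of $\ep$. The cloud is the region $m>0$, and $\sqrt m$ is the Thomas-Fermi sound speed.

Let $V_0$ be the static trap. If the reservoir has chemical potential $\mu$ in its own rest frame, then $m=1-V_0$. The choice $m=1-V_0+|b|^2/2$ gives the 3D form of the equation simulated in \cite{Seman}. Damping in the laboratory frame corresponds to $b=0$ with a time-dependent $m$.

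A reservoir that damps also fluctuates \cite{GD}. We keep an arbitrarily weak trace of these fluctuations. Put $\Lambda=\ln(1/\ep)$, fix any integer $p\ge1$, and let
\begin{equation}\label{noise}
f(x,t)=\sigma\,(K_\Lambda*\Xi)(x/\ep,t/\ep),\qquad\sigma=\ep^p .
\end{equation}
Here $\Xi$ is complex Gaussian white noise on $\mathbb R^4$ and $K_\Lambda=\Lambda^4K(\Lambda\,\cdot)$. The kernel $K$ is smooth, supported in the unit ball, and has integral one. Thus $f$ is smooth, and is correlated over a distance slightly below the healing length.

For a closed curve $\Gamma$ in space-time on which $\psi\ne0$, define
\[
n(\Gamma)=\frac1{2\pi}\oint_\Gamma d\arg\psi .
\]
If $\Gamma$ lies at one time, $n$ is the net number of vortex lines threading it. If $\Gamma$ bounds $\cC\times[t_1,t_2]$, then $n$ is the net number of vortex lines that cross the curve $\cC$ between $t_1$ and $t_2$. These are true zeros of $\psi$. We call $\Gamma$ a \emph{loop} if it is a closed polygon in $\{m>0\}\cap(D\times(0,T))$, each side of which is either spatial ($t$ constant) or temporal ($x$ constant).

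\section{Analysis of the dynamics}

The argument has three steps. First, the dissipation is bounded, so the field is almost stationary at almost all points. Second, the noise prevents an almost stationary region from being empty. Third, a nonzero stationary state cannot carry a large mean phase gradient relative to the reservoir. The phase gradient therefore follows $b$ while the phase itself hardly changes in time, and this is possible only through vortices.

We use the variables $y=x/\ep$, $s=t/\ep$, and write $\phi(y,s)=\psi(x,t)$. With $H=\frac12(-i\nabla_y-b)^2$, equation (\ref{gpe}) becomes
\begin{equation}\label{micro}
(\gamma-i)\phi_s+H\phi+(|\phi|^2-m)\phi+f=0 .
\end{equation}
Fix a compact set $\cK\subset\{m>0\}\cap(D\times(0,T))$, and use the same letter for its image in the new variables. Throughout, $\ep$ is sufficiently small. Constants $c,C$ may depend on the data and on $\cK$, but not on $\ep$. A constant called \emph{universal} depends on nothing.

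\subsection{Initial conditions and uniform bounds}

The initial state is any deterministic $\psi_0\in H_0^1(D)$ with $\int(\ep^2|\nabla\psi_0|^2+|\psi_0|^4)\,dx\le C$. The ground state is an example. Equation (\ref{gpe}) is parabolic and subcritical in $H^1$, so the bounds below give a unique global solution.

Let $\cA$ be the event that $f$ and its $(y,s)$-derivatives, up to a sufficiently large fixed order, are bounded by $\ep^{p-1/4}$ throughout $D\times[0,T]$. These derivatives are stationary Gaussian fields whose standard deviations are $\sigma$ times powers of $\Lambda$. Hence $\mathbb P(\cA)\to1$.

\begin{lemma}\label{L1}
On $\cA$, the mean of $|\phi_s|^2$ over the whole space-time domain is at most $C\ep$. For $s\ge C\Lambda$, the $H^1$ norm of $\phi(\cdot,s)$ on every unit cube is bounded. At distance at least one from the walls, so are $\phi$ and its derivatives up to any prescribed order.
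\end{lemma}

\begin{proof}
The functional $F=\int_D\big(\frac12|(-i\ep\nabla-b)\psi|^2+\frac12|\psi|^4-m|\psi|^2\big)dx$ is bounded below and satisfies
\[
\dot F\le-\gamma\ep\|\psi_t\|_2^2+\frac{\|f\|_2^2}{\gamma\ep}+C(1+|F|).
\]
Gronwall's inequality gives $\ep\int_0^T\|\psi_t\|_2^2\,dt\le C$, which is the first claim.

For the local bounds we use weighted energies, as in \cite{GV}. Write (\ref{micro}) as $(\gamma-i)\phi_s=\frac12\Delta\phi-|\phi|^2\phi+G$, where $|G|\le C(|\nabla\phi|+|\phi|+1)$. With the weight $\varpi=\exp(-\sqrt{1+|y-y_0|^2})$, put
\[
E_0=\int\varpi|\phi|^2dy,\qquad E_1=\frac12\int\varpi\,(|\nabla\phi|^2+|\phi|^4)\,dy .
\]
Integration by parts and Young's inequality give $E_0'\le-c(E_1+E_0)+C$ and $E_1'\le C(E_1+E_0+1)$. In the second inequality, the terms containing $\phi_s$ are absorbed by the dissipation $-2\gamma\int\varpi|\phi_s|^2$. For a large constant $A$, the sum $E=E_1+AE_0$ therefore obeys $E'\le-cE+C$. Initially $E\le C\ep^{-3}$, so $E\le C$ for $s\ge C\Lambda$, uniformly in $y_0$.

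The cubic term is now bounded in $L^\infty_sL^2_{\rm loc}$. Interior parabolic estimates bound $\phi$ in $L_s^\infty H^{7/4}_{\rm loc}\subset L^\infty_{\rm loc}$, and then in $C^k_{\rm loc}$ by iteration.
\end{proof}

Set $J=27(p+3)$ and $\ell=\Lambda^{2J+1}$. Call a point $P=(y_0,s_0)\in\cK$ \emph{quiet} if
\[
|\phi_s|\le\ep^{1/8}\quad\hbox{for }|y-y_0|\le\ell,\ |s-s_0|\le\ell .
\]
Suppose that $P$ is not quiet. By Lemma \ref{L1}, $|\phi_s|\ge\ep^{1/8}/2$ on a four-dimensional ball of radius $c\ep^{1/8}$ within distance $2\ell$ of $P$. This ball contributes at least $c\ep^{3/4}$ to $\iint|\phi_s|^2$. By Fubini's theorem, on $\cA$,
\begin{equation}\label{loud}
\hbox{the non-quiet points fill a fraction at most }C\ell^4\ep^{1/4}\hbox{ of }\cK .
\end{equation}
That a finite dissipation budget forces approximate equilibrium at most places is a familiar principle for extended gradient systems \cite{GS}.

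\subsection{Response to the noise}

Fix $P=(y_0,s_0)\in\cK$. Let $g$ be a smooth function with bounded derivatives, supported within a bounded distance of $y_0$. Let $\rho_\tau\ge0$ be smooth, supported in $(-3\tau/4,-\tau/4)$, with integral one. The number $\tau\in(0,1)$ will be small but independent of $\ep$. Put $h=g(y)\rho_\tau(s-s_0)$.

We shall compare two realizations of the noise, $\Xi$ and $\Xi+\zeta h$ with $\zeta\in\mathbb C\setminus\{0\}$, \emph{both belonging to} $\cA$. The component of $\Xi$ along $h$ is a complex Gaussian independent of the other components. This gives the following rule.

\medskip\noindent
(R) \emph{If an event contains no pair $\Xi$, $\Xi+\zeta h$ with $|\zeta|>\kappa$, its probability is at most $C\|h\|_2^2\kappa^2$.}
\medskip

Let $\phi$ and $\phi'$ be the two solutions, and put $w=(\phi'-\phi)/(\sigma|\zeta|)$ and $\hat\zeta=\zeta/|\zeta|$. Then $w=0$ for $s\le s_0-\tau$, and exactly
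\begin{equation}\label{lin}
(\gamma-i)w_s+\cL(s)w=-\hat\zeta\,K_\Lambda*h,\qquad
\cL(s)w=(H-m)w+\int_0^1\big(2|\phi_\vartheta|^2w+\phi_\vartheta^2\bar w\big)d\vartheta ,
\end{equation}
where $\phi_\vartheta=\phi+\vartheta(\phi'-\phi)$. The real-linear operator $\cL(s)$ is symmetric for the product $\langle u,v\rangle={\rm Re}\int\bar uv$.

\begin{lemma}\label{L2}
For $|y-y_0|\le\ell$ and $s_0-\tau\le s\le s_0+\ell$, with $C$ independent of $\tau$,
\begin{align}
|\nabla^jw(y,s)|&\le Ce^{C|s-s_0|-|y-y_0|}, &&j\le3,\label{w1}\\
\big|\nabla^j\big[(\gamma-i)w(y,s_0)+\hat\zeta g(y)\big]\big|&\le C\tau e^{-|y-y_0|}, &&j\le1.\label{w2}
\end{align}
Moreover, for every $\kappa>0$,
\begin{equation}\label{small}
\mathbb P\big(\cA\cap\{|\phi(P)|\le\kappa\}\big)\le C\kappa^2/\sigma^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|w\|_*$ be the $L^2$ norm of $e^{|y-y_0|}w$. On each unit cube, Lemma \ref{L1} and the Sobolev inequality give
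\[
\int|\phi_\vartheta|^2|w|^2\le\|\phi_\vartheta\|_6^2\|w\|_3^2\le C\|w\|_2\|w\|_{H^1}.
\]
The gradient terms are absorbed by the parabolic dissipation, so $\partial_s\|w\|_*\le C\|w\|_*+C\|K_\Lambda*h\|_*$. The source is bounded in $L^1_sH^j_y$ for each $j$, uniformly in $\tau$. Localized energy estimates for the spatial derivatives of (\ref{lin}), followed by Sobolev embedding, then give (\ref{w1}).

Next integrate (\ref{lin}) from $s_0-\tau$ to $s_0$. The term $\cL w$ is bounded by (\ref{w1}), and the integral of $K_\Lambda*h$ is $g+O(1/\Lambda)$. Since $1/\Lambda<\tau/4$ for small $\ep$, this proves (\ref{w2}).

Finally, take $g(y_0)=1$ and $\tau$ small. Then (\ref{w2}) gives $|\phi'(P)-\phi(P)|\ge c\sigma|\zeta|$, and (\ref{small}) follows from (R).
\end{proof}

\subsection{Time evolution of an empty region}

In the presence of damping, a perturbation of negative energy grows \cite{MO}. We need a quantitative form of this principle that requires no spectral gap and tolerates a slow drift of the operator. Let $B$ be the ball $|y-y_0|<\ell$, and let $\cL_0$ be $\cL(s_0)$ on $B$ with Dirichlet conditions. It is self-adjoint, and
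\begin{equation}\label{garding}
\|u\|_{H^1}^2\le C\langle u,\cL_0u\rangle+C\|u\|^2 ,
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(B)$. Put $\nu=\ep^{1/9}$ and $M=\ep^{-1/27}$.

\begin{lemma}\label{L3}
There is a constant $C_2$ with the following property. Let $\Lambda^{-2J}\le r\le1$ and $L=C_2\Lambda^2/r$. Let $u$ be a $C^1$ function on $[0,L]$ with values in the domain of $\cL_0$, with $u(0)\ne0$ and
\[
(\gamma-i)u'+\cL_0u=G,\qquad\|G(s)\|\le\nu\big(\|u(s)\|_{H^1}+\|u(0)\|\big).
\]
Put $Q=-\langle u,\cL_0u\rangle$ and suppose that $Q(0)\ge r\|u(0)\|^2$. Then, at some time $s_1\le L$,
\[
\|u(s_1)\|=M\|u(0)\|,\qquad Q(s_1)\ge\frac{\gamma}{4L}\|u(s_1)\|^2 .
\]
\end{lemma}

\begin{proof}
Normalize $\|u(0)\|=1$. Let $s_1$ be the first time at which $\|u\|=M$, or $s_1=L$ if there is none. We have
\[
Q'=2\gamma\|u'\|^2-2\langle u',G\rangle\ge\gamma\|u'\|^2-\|G\|^2/\gamma .
\]
As long as $Q\ge0$ and $s\le s_1$, inequality (\ref{garding}) gives $\|G\|\le C\nu M$. Since $\nu^2M^2L\ll r$, the function $Q$ stays positive, and
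\begin{equation}\label{Q}
Q(s)\ge\frac r2+\gamma\int_0^s\|u'\|^2,\qquad0\le s\le s_1 .
\end{equation}
If the value $M$ is reached, Cauchy-Schwarz gives $Q(s_1)\ge\gamma(M-1)^2/L$, as required. Suppose instead that $\|u\|<M$ on $[0,L]$.

Put $Y=r/4+\gamma\int_0^s\|u'\|^2$. The equation gives $Q\le(1+\gamma)\|u\|\|u'\|+C\nu M^2$, and $\nu M^2\ll r$. Thus (\ref{Q}) implies $Y\le(1+\gamma)\|u\|\|u'\|$, so that $Y'\ge cY^2/\|u\|^2$. Integrating,
\begin{equation}\label{upper}
\int_0^L\frac{ds}{\|u\|^2}\le\frac Cr .
\end{equation}

We contradict this by a Laplace transform. Regard $L^2(B)$ as a real Hilbert space, denote multiplication by $i$ by $\mathcal J$, and complexify. The entire function $U(\lambda)=\int_0^Le^{-\lambda s}u\,ds$ satisfies
\[
\big[\lambda(\gamma-\mathcal J)+\cL_0\big]U=(\gamma-\mathcal J)\big[u(0)-e^{-\lambda L}u(L)\big]+\int_0^Le^{-\lambda s}G\,ds .
\]
On the line ${\rm Re}\,\lambda=a:=(\ln M)/L$, the right-hand side is bounded by $C$, because $\nu ML\le1$. Take the product with $U$ and then the imaginary part. As $\cL_0$ is self-adjoint and $\mathcal J$ is a skew-adjoint isometry, we get
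\[
(\gamma|{\rm Im}\,\lambda|-a)\|U\|\le C .
\]
Hence $\|\lambda U\|\le C$ on this line when $|{\rm Im}\,\lambda|\ge2a/\gamma$. On the remaining segment, $|\lambda|\le a':=a(1+2/\gamma)$ and $\|\lambda U\|\le a'M/a=CM$.

With $k=\lceil\ln M\rceil$, consider
\[
\lambda U(\lambda)\Big(\frac{\lambda}{\lambda+ea'}\Big)^k .
\]
The last factor has modulus at most $1$ on the line, and at most $1/M$ on the segment. The function is bounded in the half-plane ${\rm Re}\,\lambda\ge a$, as an integration by parts shows. By the Phragm\'en-Lindel\"of principle, its norm there is at most $C$.

On the line ${\rm Re}\,\lambda=\kappa:=kea'$ we have $|1+ea'/\lambda|^k\le e$, so $\|U\|\le C/|\lambda|$. Note that $1/L\le\kappa\le C\Lambda^2/L$. Plancherel's theorem yields $\int_0^{1/\kappa}\|u\|^2ds\le C/\kappa$, and Cauchy-Schwarz then gives
\[
\int_0^{1/\kappa}\frac{ds}{\|u\|^2}\ge\frac c\kappa\ge\frac{cL}{\Lambda^2}=\frac{cC_2}{r}.
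\]
The constants $c,C$ do not depend on $C_2$, so for large $C_2$ this contradicts (\ref{upper}).
\end{proof}

Fix once and for all a radius $R$ and a real nonzero $\chi\in C_c^\infty(B_R)$ with $\int|\nabla\chi|^2\le\frac12\int\chi^2$. Here $B_R$ is the ball of radius $R$ about the origin. Denote the values of $m$ and $b$ at $P$ by $m_P$ and $b_P$. Call $P$ \emph{empty} if
\[
|\phi(y,s_0)|\le\sqrt{m_P}/4\quad\hbox{for all }|y-y_0|\le R/\sqrt{m_P}.
\]

\begin{lemma}\label{L4}
For every $P\in\cK$, $\ \mathbb P(\cA\cap\{P\hbox{ is quiet and empty}\})\le C\ep^2$.
\end{lemma}

\begin{proof}
Take $g=e^{ib_P\cdot(y-y_0)}\chi(\sqrt{m_P}(y-y_0))$. Suppose that two realizations $\Xi$ and $\Xi+\zeta h$, with $|\zeta|>\ep$, both belong to the event. By (R), it is enough to show that this is impossible.

Since $P$ is empty for both solutions,
\[
\langle\hat\zeta'g,\cL_0\hat\zeta'g\rangle\le\Big(\frac14-1+\frac3{16}+o(1)\Big)m_P\|g\|^2\qquad\hbox{whenever }|\hat\zeta'|=1 .
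\]
Let $u$ be $w$ multiplied by a smooth cutoff supported in $B$ and equal to one for $|y-y_0|\le\ell/2$. By (\ref{w2}), for a small fixed $\tau$ we have $\|u(s_0)\|\ge c$ and $Q(s_0)\ge r_0\|u(s_0)\|^2$. Here $r_0\in(0,1]$ does not depend on $\ep$.

Since $P$ is quiet for both solutions, the coefficients of $\cL(s)-\cL_0$ in $B$ are $O(\ell\ep^{1/8})$ for $s_0\le s\le s_0+\ell$. This holds however large $w$ becomes. For $s-s_0\le C\Lambda^{2J}$, estimate (\ref{w1}) shows that the terms produced by the cutoff are smaller than any power of $\ep$. On this time interval, therefore, $(\gamma-i)u_s+\cL_0u=G$ with $\|G\|\le\nu(\|u\|_{H^1}+\|u(s_0)\|)$.

Apply Lemma \ref{L3} $J$ times in succession. The bound on $G$ remains valid at each restart, because $\|u\|$ has increased. Each step multiplies $r$ by $\gamma/(4C_2\Lambda^2)$, so the total time is at most $C\Lambda^{2J}$. At the end, $\|u\|\ge cM^J=c\ep^{-p-3}$. But $|\phi'-\phi|\le C$ in $B$ by Lemma \ref{L1}, whence $\|u\|\le C\ell^{3/2}/(\sigma|\zeta|)\le\ep^{-p-2}$. This is a contradiction.
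\end{proof}

Call $P$ \emph{regular} if it is quiet and not empty. From (\ref{loud}), Lemma \ref{L4} and Markov's inequality we conclude that, with probability tending to one,
\begin{equation}\label{reg}
\cA\hbox{ holds and the non-regular points fill a fraction at most }\ep^{1/5}\hbox{ of }\cK .
\end{equation}

\subsection{Phase increments}

Near a point $P$, remove the reservoir velocity and the density scale by setting
\[
\Phi_P(y)=m_P^{-1/2}\,e^{-ib_P\cdot y/\sqrt{m_P}}\,\phi\big(y_0+y/\sqrt{m_P},s_0\big).
\]
The next lemma uses the standard way of bounding a nodal set through a finite order of vanishing; compare \cite{HS,Baer}.

\begin{lemma}\label{L5}
There are universal constants $d\ge1$ and $C_1$ such that the following holds on $\cA$ at every regular $P$.

(a) Let $|v|\le1$, and let $\Delta(y)$ be the increment of $\arg\Phi_P$ along $[y,y+v]$, with $\Delta(y)=0$ if $\Phi_P$ has a zero on this segment. Then $\int_{B_1}|\Delta|\,dy\le C_1$.

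(b) For every $\kappa>0$, the set $\{y\in B_1:|\Phi_P|\le\kappa\}$ has volume at most $C_1\kappa^{1/d}$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of bounded solutions of
\[
-\tfrac12\Delta U+(|U|^2-1)U=0\quad\hbox{in }\mathbb R^3,\qquad\max_{\bar B_R}|U|\ge1/4 .
\]
The maximum principle gives $|U|\le1$. By elliptic regularity, $\mathcal S$ is compact in $C^\infty_{\rm loc}$ and consists of analytic functions. For each $U$, its real or imaginary part $u$ satisfies $\max_{\bar B_R}|u|\ge1/6$. Such functions $u$ form a compact set, and none has a zero of infinite order. Hence there are universal $d\ge1$ and $c_1>0$ with $\max_{|\beta|\le d}|\partial^\beta u|\ge c_1$ everywhere in $\bar B_3$.

Consider regular points along a sequence $\ep\to0$. By Lemma \ref{L1}, a subsequence of the $\Phi_P$ converges in $C^{d+1}_{\rm loc}$. Quietness, the smallness of $f$ and non-emptiness show that the limit belongs to $\mathcal S$. So, for small $\ep$, the real or imaginary part $u$ of $\Phi_P$ has a universal $C^{d+1}(\bar B_3)$ bound and satisfies $\max_{|\beta|\le d}|\partial^\beta u|\ge c_1/2$ there.

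Cover $\bar B_2$ by a universal number of small balls, each of one of two types. On a ball of the first type, $|u|\ge c_2$. On a ball of the second type, there are an order $1\le j\le d$ and an orthonormal frame $v_1,v_2,v_3$ with $|\partial_{v_i}^ju|\ge c_2$ for $i=1,2,3$. Here $c_2>0$ is universal. Such frames exist because a nonzero homogeneous polynomial is nonzero on all three vectors of a generic frame, and the bounds are uniform by compactness.

In a ball of the second type, Rolle's theorem shows that every line parallel to some $v_i$ meets $\{u=0\}$ in at most $j$ points. This nodal set is contained in the union of the $C^1$ surfaces $\{\partial^\beta u=0,\ \nabla\partial^\beta u\ne0\}$, $|\beta|<d$. The area formula for the three projections therefore gives a universal bound on its area in $B_2$.

Now $|\Delta(y)|\le\pi(1+z(y))$, where $z(y)$ is the number of zeros of $u$ on $[y,y+v]$. The integral of $z$ over $B_1$ is at most the nodal area in $B_2$. This proves (a). Part (b) follows by integrating over lines the elementary fact that $|u^{(j)}|\ge c_2$ on an interval implies $|\{|u|\le\kappa\}|\le C_j(\kappa/c_2)^{1/j}$.
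\end{proof}

At the other points a cruder bound is enough. It uses subdivision into Taylor polynomials, as in \cite{Yomdin}.

\begin{lemma}\label{L6}
Let $0<\eta\le1$. If a complex function $u$ on an interval of bounded length satisfies $|u|\ge\eta$ and $|u^{(k)}|\le C$, then the increment of $\arg u$ is at most $C_k\eta^{-1/k}$ in absolute value.
\end{lemma}

\begin{proof}
Divide the interval into $O(\eta^{-1/k})$ parts, on each of which $u$ is within $\eta/2$ of a polynomial of degree less than $k$. On each part, the two arguments differ by at most $\pi/6$. The argument of the polynomial changes by at most $\pi$ for each of its roots.
\end{proof}

\section{Results and discussion}

A given loop might happen to run along a vortex core. We therefore displace it slightly and average. Let $\mathcal B\subset\mathbb R^4$ be the ball of radius $1/\Lambda$ about the origin in the variables $(x,t)$. It shrinks to a point as $\ep\to0$.

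\begin{theorem}
There is a universal constant $C_*$ with the following property. Let $\psi$ solve (\ref{gpe}), (\ref{noise}) with any initial state of Sec.~3.1, and let $\Gamma$ be a loop. With probability tending to one as $\ep\to0$, there is a set $Z\subset\mathcal B$ with $|Z|/|\mathcal B|\to1$ such that $\psi$ has no zeros on $\Gamma+z$ for $z\in Z$, and
\begin{equation}\label{main}
\frac1{|Z|}\int_Z\Big|\,2\pi\ep\,n(\Gamma+z)-\oint_\Gamma b\cdot dx\,\Big|\,dz\le C_*\oint_\Gamma\sqrt m\,|dx|+o(1).
\end{equation}
Only the spatial sides contribute to the two line integrals.
\end{theorem}

\begin{proof}
Let $\cK$ be a compact neighbourhood of $\Gamma$. Put $\eta=\ep^{2p+2}$, and let $Z$ be the set of $z\in\mathcal B$ for which $|\psi|\ge\eta$ on $\Gamma+z$. Choose $O(1/\ep\eta)$ points on $\Gamma$, spaced by $c\eta$ in the variables $(y,s)$. If $\cA$ holds and $z\notin Z$, then $|\phi|\le2\eta$ at one of the displaced points. By (\ref{small}), the expected relative measure of such $z$ is at most $C\eta/(\ep\sigma^2)=C\ep$. With probability tending to one, therefore, $|Z|/|\mathcal B|\ge1-\sqrt\ep$ and (\ref{reg}) holds. Fix such a realization.

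Choose $k=32d(2p+2)$. By Lemmas \ref{L1} and \ref{L6}, the phase increment along any segment of bounded length in $(y,s)$, on which $|\phi|\ge\eta$, is at most
\begin{equation}\label{crude}
C\ep^{-1/(32d)} .
\end{equation}
By (\ref{reg}), the non-regular points fill a fraction at most $C\Lambda^4\ep^{1/5}$ of any ball in $\cK$ that has radius comparable to $1/\Lambda$ in $(x,t)$. The product of this fraction and (\ref{crude}) tends to zero.

\emph{Temporal sides.} Cut them into $O(1/\ep)$ pieces of length at most one in $s$. Suppose that a displaced piece starts at a quiet point where $|\phi|\ge\ep^{1/16}$. Then its phase increment is at most $2\ep^{1/16}$. Apply Lemma \ref{L5}(b) around the regular points, and use Fubini's theorem. It follows that the other starting points correspond to a fraction at most $C\ep^{1/(16d)}+C\Lambda^4\ep^{1/5}$ of the $z$. For these we use (\ref{crude}). The mean over $Z$ of the absolute increment is thus $o(1)$, uniformly over the pieces. The temporal sides contribute $o(1)$ to the mean of $2\pi\ep n$.

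\emph{Spatial sides.} Cut them into consecutive pieces of length $l_j=1/(2\sqrt{m_j})$ in $y$, where $m_j$ is the value of $m$ at the start of the piece. The last piece of a side may be shorter. The number of pieces is
\[
\frac{2+o(1)}\ep\oint_\Gamma\sqrt m\,|dx| .
\]
For piece $j$ displaced by $z$, let $\Delta_j(z)$ be the increment of $\arg\phi$ minus $\int b\cdot dy$. Set $\Delta_j(z)=0$ if $|\phi|<\eta$ somewhere on the displaced piece.

First average $|\Delta_j|$ over spatial displacements of the starting point, within a ball of radius $l_j$ about a point $P$. We have $\sqrt{m_P}\,l_j=\frac12+o(1)$. Also, $\int b\cdot dy$ differs by $O(\ep)$ from its value with $b$ frozen at $P$. If $P$ is regular, Lemma \ref{L5}(a) bounds this local average by $C_1/|B_{1/2}|+o(1)$. Otherwise it is bounded by (\ref{crude}). Now average over $P$, using Fubini's theorem. We obtain
\[
\frac1{|Z|}\int_Z|\Delta_j(z)|\,dz\le\frac{C_1}{|B_{1/2}|}+o(1),
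\]
uniformly in $j$.

Finally, $2\pi\ep\,n(\Gamma+z)-\oint_{\Gamma+z}b\cdot dx$ is $\ep$ times the sum of all the $\Delta_j(z)$ and all the temporal increments. Since $\oint_{\Gamma+z}b\cdot dx=\oint_\Gamma b\cdot dx+o(1)$, inequality (\ref{main}) follows with $C_*=2C_1/|B_{1/2}|$.
\end{proof}

We apply the theorem to the drive (\ref{drive}), with $m=1-V_0$ and with the cloud contained in $D$. Let $\cC$ be a polygonal curve inside the cloud, and let $0<t_1<t_2<T$. The extrema of $\sin\Omega t$ divide $[t_1,t_2]$ into $q$ intervals. For each interval, take the absolute value of the net number of vortices crossing $\cC$, and let $S$ be the sum of these numbers. Vortices that cross and return within one interval are not counted.

\begin{corollary}
With probability tending to one, and in the mean over displacements as in (\ref{main}),
\begin{equation}\label{count}
\Big|\,2\pi\ep S-\Big|\int_\cC b_1\cdot dx\Big|\,\int_{t_1}^{t_2}\Omega|\cos\Omega t|\,dt\,\Big|\le2qC_*\int_\cC\sqrt m\,|dx|+o(1).
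\end{equation}
\end{corollary}

\begin{proof}
For each interval $[t',t'']$, apply the theorem to the boundary of $\cC\times[t',t'']$. Its circulation is $\pm(\sin\Omega t''-\sin\Omega t')\int_\cC b_1\cdot dx$. Intersect the $q$ sets $Z$ and add the inequalities.
\end{proof}

\emph{The time-amplitude diagram.} Let $\cC$ have bounded length and lie in the layer $0<m\le m_0$. The right-hand side of (\ref{count}) is then $O(\sqrt{m_0})$. So the count becomes exact when first $\ep\to0$ and then $m_0\to0$. In this order of limits, the curve stays many healing lengths inside the cloud.

Let $\cC$ approach a meridian joining the two points of the surface that are extreme along $\bf d$, and let $W$ be the width of the cloud in this direction. Then
\[
\int_\cC b_1\cdot dx\to(\alpha+\alpha_0)\,\Omega|{\bf d}|W,\qquad\alpha_0=\frac{\omega_0\cdot\int x\times dx}{\Omega|{\bf d}|W},
\]
where the last integral is taken along the meridian. In physical units, the result is
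\begin{equation}\label{final}
S\simeq\frac{m_a\Omega|{\bf d}|W}{2\pi\hbar}\,|\alpha+\alpha_0|\int_{t_1}^{t_2}\Omega|\cos\Omega t|\,dt .
\end{equation}
The integral equals $2\Omega(t_2-t_1)/\pi$, up to a periodic correction smaller than one, and $t_1>0$ is arbitrary. Apart from this correction, the lines of equal $S$ are the hyperbolas
\[
|\alpha+\alpha_0|\,(t_2-t_1)=\frac{\pi^2\hbar\,S}{m_a\Omega^2|{\bf d}|W}.
\]
The tilt only shifts the amplitude axis, and without it we recover (\ref{law}). The dependence on the product of amplitude and time was noticed in \cite{Seman} and fitted in \cite{Shiozaki}. For the vortex count, it is here a consequence of the equation of motion, with no adjustable constant.

\emph{Penetration into the bulk.} Take for $\cC$ a short segment at $x$, directed along $b_1(x)$. By (\ref{count}), a number of vortices of order $1/\ep$ crosses it between any two successive extrema of $\sin\Omega t$, provided that
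\[
|b_1(x)|>C_*\sqrt{m(x)} .
\]
For every $\alpha>0$, this region includes part of the cloud with volume and density of order one. Thus there is no amplitude threshold in the Thomas-Fermi limit. For $\alpha\Omega|{\bf d}|>C_*$, the region includes the centre. When $\alpha$ is large, (\ref{count}) determines the count on a bulk segment parallel to $\bf d$ with relative error $O(1/\alpha)$.

\emph{Other loops and reservoirs.} A purely spatial loop near the surface, with vector area $\bf A$, is threaded by $\omega_0\cdot{\bf A}\,\sin\Omega t/(\pi\ep)$ vortex lines to leading order. So Feynman's rule \cite{Feynman} follows the oscillating tilt at each instant.

For the model of \cite{Seman}, the surface itself moves. Take a pure translation $b(t)$, and let the endpoints $x_\pm(t)$ of the curve follow the surface along fine staircases. Integration by parts in (\ref{main}) then gives $2\pi\ep n\simeq-\int\dot b\cdot(x_+-x_-)\,dt$. This is the same law with the instantaneous width in place of $W$. For a reservoir at rest, $b=0$, the net surface count vanishes at order $1/\ep$.

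\emph{Limits of the result.} The theorem replaces the qualitative vortex part of the diagram of \cite{NYB} by an exact asymptotic law, but it does not account for the whole diagram.
\begin{enumerate}
\item It counts vortices produced, rather than those surviving after a hold time. It does not describe the statistics of the tangle, or the granular state.
\item It concerns a reservoir with a chemical potential, as in \cite{Seman}. The pure loss term used in \cite{NYB} has $m\le0$ and is not covered.
\item The limit is taken at fixed $\gamma$. The value $\gamma=0.02$ used in \cite{Seman} is not large compared with the experimental $\ep$, so numerical agreement with that experiment is not claimed. The delay $t_0$ fitted in \cite{Shiozaki} does not appear at leading order.
\item The constant $C_*$ comes from a compactness argument and is not computed. It does not enter (\ref{final}).
\item The noise is used only in (\ref{small}) and Lemma \ref{L4}. It may be as weak as any power of $\ep$, but we do not know whether it can be omitted.
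\end{enumerate}

\end{document}
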